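\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\tS}{\tilde{\mathcal{S}}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\up}[1]{{\uparrow^{#1}}}
\newcommand{\down}[1]{{\downarrow_{#1}}}
\newcommand{\spin}[1]{\langle #1\rangle}
\newcommand{\as}{^{\mathrm a}}

\begin{document}

\title[Multiplicity-Free Induced Spin Characters]{The Multiplicity-Free
Induced Spin Characters of the Schur Covers of the Symmetric and
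Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge 13$ we find all subgroups of the double covers of the symmetric
and alternating groups of degree $n$, and all their irreducible spin
characters, for which the induced character is multiplicity-free. The bound
on $n$ is sharp. It follows that these covers have no faithful
multiplicity-free character which is induced from a linear character.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{Saxl} Saxl began the classification of the multiplicity-free
permutation characters of the symmetric groups, which was completed by Wildon
\cite{Wildon} and by Godsil and Meagher \cite{GM}. More generally, one asks for
all \emph{Gelfand triples} $(G,H,\varphi)$ of a finite group $G$, that is, for
all $H\le G$ and $\varphi\in\Irr(H)$ such that $\varphi\up{G}$ is
multiplicity-free. These are the triples with a commutative Hecke algebra (see
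\cite{CST}). For $G=\Scal_n$ and $n\ge 66$, Turek \cite{Turek} has found the
subgroups which occur, and for most of them, if $n\ge73$, also the characters.
Young subgroups and wreath products lead here to the multiplicity-free products
and plethysms of Schur functions, which were classified in \cite{St01} and
\cite{BBP}.

Much less is known for the spin characters of the double covers $\tS_n$ and
$\tA_n$. Bessenrodt \cite{Be} treated induction to $\tS_n$ from the preimage of
$\Scal_l\times\Scal_{n-l}$. Nett and Noeske \cite{NN} added a missing family to
her list, and used it to study the induced spin characters which are
irreducible. To our knowledge the multiplicity-free problem has remained open
for general subgroups of $\tS_n$, and for $\tA_n$. In this note we solve it for
both groups and all $n\ge13$.

We fix some notation. Let $\theta\colon\tS_n\to\Scal_n$ be a Schur cover with
kernel $\langle z\rangle$. The choice of cover is immaterial, since the two
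twisted group algebras differ only by a rescaling of the group elements. For
$K\le\Scal_n$ put $\tilde K=\theta^{-1}(K)$. Subgroups $H$ of $\tS_n$ are
assumed to contain $z$, which by Corollary~\ref{cor:monomial} is no restriction.
We write $\Irr_-(H)$ for the set of irreducible \emph{spin} characters of $H$,
those for which $z$ acts as $-1$. The \emph{associate} of $\varphi$ is
$\varphi\as=\mathrm{sgn}\otimes\varphi$. We call $\varphi$ \emph{even} if
$\varphi=\varphi\as$, and \emph{odd} otherwise.

Let $\Dcal_n$ be the set of strict partitions of $n$. The parity of a partition
$\lambda$ of $n$ is that of $n-\ell(\lambda)$. Up to association,
$\Irr_-(\tS_n)$ consists of the characters $\spin\lambda$ for
$\lambda\in\Dcal_n$, and $\spin\lambda$ has the parity of $\lambda$. As in
\cite{NN}, we denote the preimages of $\Scal_l\times\Scal_{n-l}$ and
$\Scal_{n/2}\wr\Scal_2$ by $\tS_{l,n-l}$ and $\tS_{n:2}$, and their
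intersections with $\tA_n$ by $\tA_{l,n-l}$ and $\tA_{n:2}$. The irreducible
spin characters of $\tS_{l,n-l}$ are the reduced Clifford products
$\spin\mu\otimes_z\spin\nu$ and their associates \cite[Section~4]{St89}. They
have the parity of $\mu\cup\nu$. We say that they, and their constituents on
$\tA_{l,n-l}$, have the \emph{label} $(\mu,\nu)$. For $n=2m$ the two extensions
of $\spin m\otimes_z\spin m$ to $\tS_{n:2}$ are called \emph{basic}.

A \emph{row} is a partition with one part, and a \emph{staircase} is a partition
$\delta_k=(k,\dots,2,1)$. A \emph{hook staircase} has the form $\delta_k+(r^j)$
with $r\ge0$ and $j\le k$. It is a \emph{fat staircase} if we can take $j=k$.
A pair of non-empty strict partitions is of \emph{type}~I if one of them is
$(1)$, or if one is a staircase and the other a row. It is of \emph{type}~II if
it is not of type~I and consists, in either order, of
\begin{itemize}
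\item a fat staircase and a row, or
\item a hook staircase and $(2,1)$, or
\item a staircase and a partition of the form $(r,1)$ or $(r+1,r)$.
\end{itemize}

\begin{theorem}\label{thm:Sn}
Let $n\ge13$, let $H<\tS_n$ and $\varphi\in\Irr_-(H)$. Then $\varphi\up{\tS_n}$
is multiplicity-free if and only if, up to conjugacy, $H\le M$ and
$\psi=\varphi\up M$ is irreducible, where $(M,\psi)$ is one of the following:
\begin{itemize}
\item[(i)] $M=\tA_n$, and $\psi$ is arbitrary.
\item[(ii)] $M=\tS_{l,n-l}$, and the label $(\mu,\nu)$ of $\psi$ is of type~I, or
of type~II with $\mu\cup\nu$ odd.
\item[(iii)] $M=\tS_{n:2}$, and $\psi$ is basic or is induced from a character as
in (ii) with $l=n/2$ and $\mu\ne\nu$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:An}
Let $n\ge13$, let $H<\tA_n$ and $\varphi\in\Irr_-(H)$. Then $\varphi\up{\tA_n}$
is multiplicity-free if and only if, up to conjugacy, $H\le M$ and
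$\psi=\varphi\up M$ is irreducible, where $(M,\psi)$ is one of the following:
\begin{itemize}
\item[(i)] $M=\tA_{l,n-l}$, and the label $(\mu,\nu)$ of $\psi$ is of type~I, or
of type~II with $\mu\cup\nu$ even.
\item[(ii)] $M=\tA_{n:2}$, and $\psi$ is the restriction of a basic character or
is induced from a character as in (i) with $l=n/2$ and $\mu\ne\nu$.
\end{itemize}
\end{theorem}

The subgroups $H$ are listed in Corollaries~\ref{cor:listSn} and
\ref{cor:listAn}. Their images contain $\Acal_l\times\Acal_{n-l}$ for some $l$,
apart from one infinite family involving $\AGL_1(5)$. Both theorems fail for
$n=12$, as we show at the end of Section~\ref{sec:alt}. We do not classify the
cases $n\le12$.

The method is that of \cite{NN}. We pass to a maximal overgroup, discard the
primitive ones by their orders, and exploit the power of $2$ in Stembridge's
product formula. As observed in \cite{Be,NN}, at the leading constituent this
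power forces one factor to have very few parts. Two new difficulties arise. Wreath
products with three or more blocks are removed in \cite{NN} by a Mackey
argument which yields reducibility but no multiplicities, so we carry the
leading constituent argument over to plethysms. Moreover, a multiplicity-free
character might come from a reducible character of an intermediate subgroup, so
we have to descend through all subgroups.

In Section~\ref{sec:reductions} we normalize multiplicities so that $\tS_n$ and
$\tA_n$ can be treated together, and we translate the problem into symmetric
functions. Section~\ref{sec:comb} deals with the resulting products and
plethysms. Theorems~\ref{thm:Sn} and \ref{thm:An} are proved in
Sections~\ref{sec:symm} and \ref{sec:alt}.

\section{Reductions}\label{sec:reductions}

For $\varphi\in\Irr_-(H)$ put $\hat\varphi=\varphi$ if $\varphi$ is even, and
$\hat\varphi=(\varphi+\varphi\as)/\sqrt2$ if $\varphi$ is odd. The distinct
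$\hat\varphi$ form an orthonormal basis of the spin class functions of $H$ which
vanish outside $\tA_n$. If $H\le M$ and $\psi\in\Irr_-(M)$, then
\begin{equation}\label{eq:c}
c(\varphi,\psi):=(\hat\varphi\up M,\hat\psi)=
\begin{cases}
(\varphi\up M,\psi), &\text{if $\varphi$ and $\psi$ are even},\\
\sqrt2\,(\varphi\up M,\psi), &\text{if their parities differ},\\
(\varphi\up M,\psi+\psi\as), &\text{if $\varphi$ and $\psi$ are odd}.
\end{cases}
\end{equation}
Let $P_\lambda$ and $Q_\lambda=2^{\ell(\lambda)}P_\lambda$ be Schur's functions
(see \cite[III.8]{Mac}), and define
\[
E_\lambda=2^{\ell(\lambda)/2}P_\lambda,\qquad
E(\varphi)=\sum_{\lambda\in\Dcal_n}c(\varphi,\spin\lambda)E_\lambda,\qquad
d(\varphi)=\hat\varphi(1).
\]
The $E_\lambda$ are orthonormal. By Schur's degree formula,
\[
d_\lambda:=d(\spin\lambda)=2^{(n-\ell(\lambda))/2}\,\frac{n!}{\prod_i\lambda_i!}
\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
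\]
Transitivity of induction and Frobenius reciprocity give
\begin{equation}\label{eq:trans}
E(\varphi)=\sum_\psi c(\varphi,\psi)E(\psi),\qquad
d(\psi)=\sum_\varphi c(\varphi,\psi)d(\varphi),
\end{equation}
where the sums run over characters up to association.

For a non-negative combination $f$ of the $E_\lambda$ let $\|f\|$ be its largest
coefficient. We call $f$ \emph{small} if $\|f\|\le2$, and we call $\varphi$ small
if $E(\varphi)$ is. The next lemma is read off from \eqref{eq:c} and
\eqref{eq:trans}.

\begin{lemma}\label{la:small}
Let $H\le\tS_n$ and $\varphi\in\Irr_-(H)$.
\begin{itemize}
\item[(a)] If $\varphi\up{\tS_n}$ is multiplicity-free, then $\varphi$ is small,
and $\|E(\varphi)\|\le\sqrt2$ in case $\varphi$ is even. Conversely, if
$\|E(\varphi)\|\le\sqrt2$, then $\varphi\up{\tS_n}$ is multiplicity-free.
\item[(b)] If $H\le\tA_n$ and $\varphi\up{\tA_n}$ is multiplicity-free, then
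$\varphi$ is small.
\item[(c)] If $\varphi$ is small and $H\le M$, then every constituent of
$\varphi\up M$ is small.
\end{itemize}
\end{lemma}

The following bound takes the place of \cite[Lemma~2.1]{NN}.

\begin{lemma}\label{la:degree}
Let $K\le\Scal_n$, let $\varphi\in\Irr_-(\tilde K)$ and
$E(\varphi)=\sum e_\lambda E_\lambda$. Then
\[
d(\varphi)\,|\Scal_n:K|=\sum e_\lambda d_\lambda\qquad\text{and}\qquad
\frac{d(\varphi)^2\,n!}{|K|^2}\le\sum e_\lambda^2 .
\]
If $\varphi$ is small, the last sum is at most $4|\Dcal_n|$.
\end{lemma}
\begin{proof}
Evaluate $\hat\varphi\up{\tS_n}$ at $1$, and apply the Cauchy--Schwarz inequality
together with $\sum d_\lambda^2=n!$.
\end{proof}

We shall use $|\Dcal_n|=18,22,27,32,46,64,89,122$ for
$n=13,14,15,16,18,20,22,24$. Decreasing the last part of a partition by one shows
that $|\Dcal_{n+1}|\le2|\Dcal_n|$.

\begin{lemma}\label{la:prim}
Let $n\ge13$, and let $K\le\Scal_n$ be primitive with $\Acal_n\not\le K$. Then
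$4|\Dcal_n||K|^2<n!$. In particular, $\tilde K$ has no small character.
\end{lemma}
\begin{proof}
The inequality $4^n|\Dcal_n|<n!$ holds for $n=13$, and hence for $n\ge13$. This
settles the case $|K|\le2^{n-1}$. By \cite[Corollary~1.4]{Mar}, the other groups
are $\mathrm L_3(3)$, $\mathrm L_4(2)$, $2^4{:}\Acal_7$, $\AGL_4(2)$,
$\mathrm M_{23}$ and $\mathrm M_{24}$, of degrees $13$, $15$, $16$, $16$, $23$ and
$24$. Their orders satisfy the inequality, too.
\end{proof}

We also need the primitive groups of degree $l\le12$ which do not contain
$\Acal_l$. The maximal ones are as follows (see \cite[Appendix~B]{DM}).
\begin{equation}\label{eq:primlist}
\begin{array}{r|l@{\qquad}r|l}
5&\AGL_1(5) & 9&\AGL_2(3),\ \mathrm{P\Gamma L}_2(8)\\
6&\PGL_2(5) & 10&\mathrm{P\Gamma L}_2(9)\\
7&\AGL_1(7),\ \mathrm L_3(2) & 11&\AGL_1(11),\ \mathrm M_{11}\\
8&\PGL_2(7),\ \AGL_3(2) & 12&\PGL_2(11),\ \mathrm M_{12}
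\end{array}
\end{equation}
Products of two or six disjoint transpositions lift to elements of order four.
Hence the preimage of $\PGL_2(5)$ is a Schur cover of $\Scal_5$, those of
$\mathrm L_3(2)$ and $\AGL_3(2)$ contain $\SL_2(7)$, and that of $\mathrm M_{12}$
is its Schur cover. By \cite{ATLAS}, the spin degrees are therefore at least $4$
for the first three groups, and at least $10$ for the last.

We turn to intransitive and imprimitive subgroups. If $Y$ is a sum of monomials,
repetitions allowed, then the plethysm $F[Y]$ is the value of the symmetric
function $F$ at these monomials. Let $S_\kappa$ be the image of the Schur function
$s_\kappa$ under the homomorphism $h_r\mapsto Q_r$. It is a non-zero sum of
functions $Q_\nu$ (see \cite[Section~9]{St89}). For $a,b\ge2$ we call an
irreducible spin character of the preimage of $\Scal_a\wr\Scal_b$ \emph{pure of
type} $\mu\in\Dcal_a$ if on each of the $b$ subgroups $\tS_a$ it involves only
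$\spin\mu$ and $\spin\mu\as$.

\begin{lemma}\label{la:sergeev}
\begin{itemize}
\item[(a)] Let $K_1\le\Scal_l$ and $K_2\le\Scal_{n-l}$. Up to association, the
irreducible spin characters $\psi$ of the preimage of $K_1\times K_2$ correspond
to the pairs of characters $\psi_i\in\Irr_-(\tilde K_i)$. We have
$E(\psi)=E(\psi_1)E(\psi_2)$ and $d(\psi)=d(\psi_1)d(\psi_2)$.
\item[(b)] Put $u=2^{\lfloor(\ell(\mu)-1)/2\rfloor}$. If $\ell(\mu)$ is odd, the
pure characters $\psi$ of type $\mu$ correspond up to association to the
$\kappa\in\Dcal_b$, and $E(\psi)=E_\kappa[uP_\mu]$. If $\ell(\mu)$ is even, they
correspond to all partitions $\kappa$ of $b$, with $E(\psi)=S_\kappa[uP_\mu]$ and
$d(\psi)=d_\mu^b\chi^\kappa(1)$, where $\chi^\kappa\in\Irr(\Scal_b)$.
\item[(c)] If $\psi$ is not pure, then $E(\psi)$ is a product of at least two
factors. Each is an $E_\mu$ with $\mu\in\Dcal_a$ or belongs to a pure character
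for some $\Scal_a\wr\Scal_{b'}$.
\end{itemize}
\end{lemma}
\begin{proof}
We use Sergeev duality (see \cite{Se} and \cite[Chapter~3]{CW}). All tensor
products are graded. Let $V=\CC^{N|N}$, and let $\Cl_n$ be the Clifford algebra
on $n$ odd generators. The superalgebra $\Cl_n\rtimes\Scal_n$ acts on
$V^{\otimes n}$ and centralizes the Lie superalgebra $\mathfrak q(N)$. It is
isomorphic to $\Cl_n\otimes\CC\tS_n/(z+1)$, a lift of $g$ corresponding to the
product of $g$ with a unit of $\Cl_n$. So for $K\le\Scal_n$ the graded simple
components of $\Cl_n\rtimes K$ correspond to the $\varphi\in\Irr_-(\tilde K)$ up
to association, and have dimension $2^nd(\varphi)^2$.

The corresponding summand of $V^{\otimes n}$ has the formal character
$2^{n/2}d(\varphi)E(\varphi)$. For $K=\Scal_n$ this is Sergeev's theorem. The
general case follows, because $\varphi$ accounts for the fraction
$c(\varphi,\spin\lambda)d(\varphi)/d_\lambda$ of any supermodule belonging to
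$\lambda$. Thus $E(\varphi)$ is the character of the summand divided by the square
root of the dimension of the component. A tensor product of graded simple
algebras is graded simple, and (a) follows.

For (b), write the $\mu$-component of $\Cl_a\rtimes\Scal_a$ as
$\mathrm{End}(D)\otimes C$, where $C=\CC$ if $\ell(\mu)$ is even and $C=\Cl_1$
otherwise. The corresponding summand of $V^{\otimes a}$ is $D\otimes W$, where $W$
is a $C$-module with character $2uP_\mu$. On every weight space of $W$ some odd
element of $\mathfrak q(N)$ acts invertibly, so both graded halves of $W$ have
character $uP_\mu$. The pure characters of type $\mu$ belong to
\[
(\mathrm{End}(D)\otimes C)^{\otimes b}\rtimes\Scal_b\cong
\mathrm{End}(D^{\otimes b})\otimes(C^{\otimes b}\rtimes\Scal_b),
\]
acting on $D^{\otimes b}\otimes W^{\otimes b}$. If $C=\Cl_1$, we apply Sergeev's
theorem to $W^{\otimes b}$. If $C=\CC$, then by \cite{BR} the
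$\chi^\kappa$-isotypic part of $W^{\otimes b}$ has the character
$\chi^\kappa(1)S_\kappa[uP_\mu]$. This proves (b).

In (c), a constituent of $\psi$ on the base group determines a sequence of $b$
strict partitions. Its stabilizer is the preimage of a product of at least two
groups $\Scal_a\wr\Scal_{b'}$ with $b'\ge1$. By Clifford theory $\psi$ is induced
from an irreducible character of this stabilizer of the same parity, and (a)
applies.
\end{proof}

The function $E(\varphi)$ does not separate associate characters, and the last
lemma of this section makes up for this. If $\psi$ is odd, put
$\Delta_\psi=\psi-\psi\as$. If $\psi$ is an even character of a subgroup
$M\not\le\tA_n$, let $\Delta_\psi$ be the difference of its two constituents on
$M\cap\tA_n$. By Schur's results, $\Delta_{\spin\lambda}$ is non-zero exactly on
the elements of cycle type $\lambda$. The construction of the reduced Clifford
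product then shows that $\Delta_\psi$ vanishes outside the elements of cycle type
$(\mu,\nu)$ if $\psi$ has the label $(\mu,\nu)$ (see \cite[Sections~4 and 7]{St89}).

\begin{lemma}\label{la:balanced}
Let $\psi\in\Irr_-(\tS_{l,n-l})$ have the label $(\mu,\nu)$, and let
$\lambda\in\Dcal_n$ have the parity of $\psi$, where $\lambda\neq\mu\cup\nu$.
If $\psi$ is odd, then $\spin\lambda$ and $\spin\lambda\as$ occur equally often in
$\psi\up{\tS_n}$. If $\psi$ is even and $\alpha$ is a constituent of
$\psi\down{\tA_{l,n-l}}$, then the two constituents of $\spin\lambda\down{\tA_n}$
occur equally often in $\alpha\up{\tA_n}$.
\end{lemma}
\begin{proof}
Up to sign, the difference of the multiplicities is half the inner product of
$\Delta_\psi$ with the restriction of $\Delta_{\spin\lambda}$. These functions have
disjoint supports.
\end{proof}

\section{Combinatorics}\label{sec:comb}

We recall some facts from \cite[III.8]{Mac} and \cite{St89}. Write
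$P_\mu P_\nu=\sum f^\lambda_{\mu\nu}P_\lambda$. The $f^\lambda_{\mu\nu}$ are
non-negative integers, and
\begin{equation}\label{eq:LR}
E_\mu E_\nu=\sum_\lambda 2^{(\ell(\mu)+\ell(\nu)-\ell(\lambda))/2}
f^\lambda_{\mu\nu}E_\lambda .
\end{equation}
Only partitions $\lambda$ containing $\mu$ and $\nu$, and with
$\ell(\lambda)\le\ell(\mu)+\ell(\nu)$, occur. We have $f^\lambda_{\mu\nu}=1$ for
$\lambda=\mu+\nu$, and also for $\lambda=\mu\cup\nu$ if this is strict. In
particular $\|E_\mu E_\nu\|\ge\sqrt2$ for non-empty $\mu$ and $\nu$. Dually,
$Q_\lambda(X,Y)=\sum f^\lambda_{\mu\nu}Q_\mu(X)Q_\nu(Y)$. If $\nu$ is a row, then
Pieri's rule says that $\lambda/\mu$ must be a horizontal strip, and that
$f^\lambda_{\mu\nu}=2^{t-1}$, where $t$ counts the maximal runs of consecutive
columns met by the strip.

Every $P_\lambda$ is a sum of Schur functions. In $N$ variables it vanishes if
$\ell(\lambda)>N$, and
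\begin{equation}\label{eq:factor}
P_\lambda=s_{\delta_{N-1}}s_{\lambda-\delta_{N-1}}
\quad\text{if }\ell(\lambda)\in\{N-1,N\},\qquad
s_{\delta_{N-1}}=\prod_{i<j}(x_i+x_j).
\end{equation}
Hence if $\ell(\mu)=k$ and $\alpha=\mu-\delta_k$, then in $k+1$ variables
\begin{equation}\label{eq:schur}
s_\alpha P_\nu=\sum_{\ell(\lambda)\le k+1}f^\lambda_{\mu\nu}\,s_{\lambda-\delta_k}.
\end{equation}

Call two partitions \emph{adjacent} if one arises from the other by moving a box.
Let $V_\gamma$ be the $\SL_N$-module with character $s_\gamma$. Its tensor product
with the adjoint module contains $V_{\gamma'}$ for every adjacent $\gamma'$ with at
most $N$ parts. For $N=3$ it contains $V_\gamma$ twice if the highest weight is
regular. Moreover, $V_\alpha\otimes V_\alpha^*$ contains the adjoint module if
$V_\alpha$ is non-trivial. Consequently:
\begin{itemize}
\item[($*$)] If $0<\ell(\alpha)<N$, and $\gamma,\gamma'$ are adjacent with at most
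$N$ parts, then $s_\alpha s_\gamma$ and $s_\alpha s_{\gamma'}$ have a common
constituent in $N$ variables.
\end{itemize}

\subsection{Products}
For odd $\mu\cup\nu$ the following lemma amounts to the classification in
\cite[Theorem~3.2]{Be} and \cite[Theorem~4.1]{NN}. We need it for both parities.

\begin{lemma}\label{la:products}
Let $\mu$ and $\nu$ be non-empty strict partitions. Then $\|E_\mu E_\nu\|$ equals
$\sqrt2$ if $(\mu,\nu)$ is of type~I, equals $2$ if it is of type~II, and exceeds
$2$ otherwise.
\end{lemma}
\begin{proof}
Pieri's rule settles the case of a factor $E_1$. So let $|\mu|,|\nu|\ge2$ and
$k=\ell(\mu)\ge\ell(\nu)$. The coefficient of $E_{\mu+\nu}$ is $2^{\ell(\nu)/2}$,
and we may assume that $\ell(\nu)\le2$.

Let $\nu=(r)$. If $\mu_{i-1}\ge\mu_i+2$ for some $i\le k$, then adding one box to
row $i$ and $r-1$ boxes to the first row gives $t=2$ and the coefficient
$2\sqrt2$. Otherwise $\mu$ is a fat staircase. The boxes added to its $k$ rows
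then form at most one run, so the coefficients are $\sqrt2$ for $\ell(\lambda)=k$
and at most $2$ for $\ell(\lambda)=k+1$. If $\mu$ is a staircase, a new row forces
all rows to grow, and $t=1$. If not, then
$\lambda=(\mu_1+r-1,\mu_2,\dots,\mu_k,1)$ has the coefficient $2$.

Let $\ell(\nu)=2$. By \eqref{eq:LR}, the product is small if and only if
\eqref{eq:schur} is multiplicity-free and $f^\lambda_{\mu\nu}\le2$ for
$\ell(\lambda)=k+2$. Suppose first that $\nu=(2,1)$, so that $P_\nu=s_{(2,1)}$.
Then \eqref{eq:schur} is multiplicity-free if and only if $\alpha$ has at most two
addable boxes, that is, if and only if $\mu$ is a hook staircase. The only
possible $\lambda$ of length $k+2$ is $\mu\cup\nu$.

Now let $\nu\ne(2,1)$. In three variables $P_\nu=s_{(2,1)}s_\beta$ with
$\beta=\nu-(2,1)\neq\emptyset$, so $P_\nu$ contains $s_\nu$ and an adjacent Schur
function. If the product is small, then $\mu=\delta_k$ by ($*$). Moreover $\beta$
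is not regular, so $\nu$ is $(r,1)$ or $(r+1,r)$.

Conversely, for these $\nu$ Bessenrodt \cite[Theorem~3.2]{Be} has shown that
$\spin{\delta_k}\otimes_z\spin\nu$ induces a multiplicity-free character whenever
$\delta_k\cup\nu$ is odd. This happens for arbitrarily large $k$. Hence $P_\nu$ is
a sum of distinct Schur functions, and \eqref{eq:schur} is multiplicity-free for
every staircase $\mu$. Finally, let $\ell(\lambda)=k+2$, and let $X$ and $Y$
consist of $k$ and $2$ variables. By \eqref{eq:factor}, the part of
$P_\lambda(X,Y)$ of degree $|\delta_k|$ in $X$ is
\[
P_{\delta_k}(X)\cdot(y_1+y_2)(y_1y_2)^{k+1}s_{\lambda-\delta_{k+2}}(Y).
\]
The second factor is zero or a single $P$-function, so
$f^\lambda_{\delta_k\nu}\le1$.
\end{proof}

\begin{corollary}\label{cor:triple}
If $\mu,\nu,\rho$ are non-empty and $E_\mu E_\nu E_\rho$ is small, then two of the
three partitions are equal to $(1)$.
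\end{corollary}
\begin{proof}
The coefficient of $E_{\mu+\nu}$ in $E_\mu E_\nu$ is at least $\sqrt2$, so
$(\mu+\nu,\rho)$ is of type~I. Since $\mu+\nu$ is not a staircase, $\rho\ne(1)$
implies that $\mu$ and $\nu$ are rows and that $\rho$ is not. By symmetry, at most
one of the partitions differs from $(1)$.
\end{proof}

\subsection{Plethysms}
By Lemma~\ref{la:sergeev}(b), each $E_\nu[P_r]$ is a non-negative combination of
the $E_\lambda$. We treat these plethysms first and reduce the others to them.

\begin{lemma}\label{la:onerow}
Let $r\ge2$, $b\ge3$ and $\nu\in\Dcal_b$. Then $E_\nu[P_r]$ has a coefficient which
is at least $2$, and which exceeds $2$ unless $r=2$ and $\nu=(2,1)$. If
$\ell(\nu)\le3$, there is such a coefficient at a partition with two parts.
\end{lemma}
\begin{proof}
Put $h=E_\nu[P_r]$ and $k=\ell(\nu)$. Let $k\ge3$, and work in $k-1$ variables.
There $P_r$ is a sum of at least $(k-1)^2\ge k$ monomials
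$y_1\ge y_2\ge\cdots$ in lexicographic order, and $y_2=y_3=x_1^{r-1}x_2$. The
leading monomial of $h$ is $x^\lambda=\prod y_i^{\nu_i}$. As $\nu_2\neq\nu_3$, its
coefficient is at least $2\cdot2^{k/2}$. Since $2\le\ell(\lambda)\le k-1$, the
coefficient of $E_\lambda$ is at least $2\sqrt2$.

Let $k\le2$ and $n=rb$. By \eqref{eq:factor} we have
$P_{(n-j,j)}(1,q)=(q^j-q^{n-j})(1+q)/(1-q)$. So for $0<j<n/2$ the coefficient $e_j$
of $E_{(n-j,j)}$ in $h$ is half the coefficient of $q^j$ in $h(1,q)(1-q)/(1+q)$.
Now $P_r(1,q)=1+2q+\dots+2q^{r-1}+q^r$. Denote its coefficient at $q^i$ by $w_i$.
Up to terms of higher degree in $Z$, we have
\begin{align*}
P_b(1,Z)&=1+2P_1(Z)+2P_1(Z)^2+\cdots,\\
P_{(\nu_1,\nu_2)}(1,Z)&=P_{\nu_2}(Z)+\cdots,\\
P_{(b-1,1)}(1,Z)&=P_1(Z)+2P_1(Z)^2+\cdots\qquad(b\ge4).
\end{align*}
These give $e_2=\sqrt2(w_2+1)$, $e_{\nu_2}=2\nu_2$ and $e_2=w_2+4$, respectively.
There remains $\nu=(2,1)$ with $r\ge3$. Here $P_{(2,1)}=(p_1^3-p_3)/3$ in terms of
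power sums, so $h(1,q)/2=2q+6q^2+(10+w_3)q^3+\cdots$ and $e_3=w_3+2$.
\end{proof}

\begin{lemma}\label{la:plethysm}
Let $\psi$ be a small pure character of type $\mu$ for $\Scal_a\wr\Scal_b$, and
let $g=E(\psi)$. Then one of the following holds:
\begin{itemize}
\item[(i)] $b=2$, $\mu=(a)$, and $g=E_{2a}+\sqrt2\sum_{0<j<a}E_{(2a-j,j)}$.
\item[(ii)] $b=2$, $\mu=\delta_4$, and $E_{(8,6,4,2)}$ has the coefficient $2$ in $g$.
\item[(iii)] $ab\le12$ and $\|g\|=2$.
\item[(iv)] $E_{b\mu}$ occurs in $g$, and either $\mu=(2,1)$ and $b\le4$, or
$\mu\in\{(3,1),(3,2)\}$ and $b=2$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\ell=\ell(\mu)$, and write $g=F[uP_\mu]$ as in Lemma~\ref{la:sergeev}(b), with
$F=E_\kappa$ or $F=S_\kappa$.

\emph{Case $b=2$.} Here $F$ is $\sqrt2p_1^2$ or $2p_1^2$, and the coefficient of
$E_\lambda$ in $g$ is $u\,2^{(\ell-\ell(\lambda))/2}f^\lambda_{\mu\mu}$. For
$\ell=1$ Pieri's rule gives (i). In general let $\alpha=\mu-\delta_\ell$. By
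\eqref{eq:schur}, the $f^\lambda_{\mu\mu}$ with $\ell(\lambda)\le\ell+1$ are the
multiplicities in $s_{\delta_\ell}s_\alpha^2$ in $\ell+1$ variables.

If $\ell\ge3$, then $\lambda=2\mu$ shows that $u=2$, and all these multiplicities
are at most one. For $\alpha\ne\emptyset$ the square $s_\alpha^2$ contains
$s_{2\alpha}$ and an adjacent Schur function, contrary to ($*$). So $\mu$ is
$\delta_3$ or $\delta_4$, and (iii) or (ii) holds.

If $\ell=2$, the multiplicities are at most two. Let $(i,j)$ be the highest weight
of $V_\alpha$ in terms of fundamental weights. If $i\ge2$, then
$V_\alpha^{\otimes2}$ contains the modules of highest weights $(2i,2j)$ and
$(2i-2,2j+1)$. The latter weight is regular, so it occurs at least three times
after tensoring with the adjoint module. The case $j\ge2$ is dual. For $i=j=1$ we
use that the adjoint module occurs eight times in its tensor cube. Thus
$i+j\le1$, and (iv) holds.

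\emph{Case $b\ge3$ and $\mu\neq(2,1)$.} Let $\bar\lambda$ denote $\lambda$ without
its first part. As a polynomial in $x_1$, the function $P_\lambda$ has degree
$\lambda_1$ and leading coefficient $P_{\bar\lambda}$. Comparing the coefficients
of $x_1^{b\m_1}$, we see that every $\lambda$ occurring in $g$ has
$\lambda_1\le b\mu_1$, and that
\begin{equation}\label{eq:row}
\|F[uP_\mu]\|\ge\|F[uP_{\bar\mu}]\|/\sqrt2 .
\end{equation}
The same argument applies to $\bar\mu$, with $F$ and $u$ unchanged.

Choose $\nu\in\Dcal_b$ occurring in $F$. Its coefficient is $1$ if $\ell$ is odd,
and at least $2^{\ell(\nu)/2}$ if $\ell$ is even. By the coproduct formula,
$E_\nu[uP_1]$ is a non-negative combination of the $E_\rho$. Let $A(u)$ be the
coefficient of $E_\nu$ in it. With $r=\mu_\ell$, applying \eqref{eq:row}
$\ell-1$ times yields
\begin{equation}\label{eq:main}
\|g\|\ge v\,\frac{A(u)}u\,\|E_\nu[P_r]\|,\qquad
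v=\begin{cases}1,&\ell\text{ odd},\\ 2^{(\ell(\nu)-1)/2},&\ell\text{ even}.\end{cases}
\end{equation}
The power sums $p_\pi$ are orthogonal, so $A(u)=\sum_\pi\omega_\pi u^{\ell(\pi)}$
with $\omega_\pi\ge0$, $\sum\omega_\pi=1$ and $\omega_{(1^b)}>0$. Hence $A(u)/u$
is strictly increasing, and $A(1)=1$. Furthermore, $A(2)$ is the sum of the
squares of the coefficients of $E_\nu$ in all products $E_\sigma E_\tau$. Every
value $0,\dots,b$ of $|\sigma|$ contributes at least one, and $A(2)=6$ for
$\nu=(3)$. So $A(2)\ge4$, with equality only for $\nu=(2,1)$.

If $r\ge2$, then \eqref{eq:main} and Lemma~\ref{la:onerow} leave only $\mu=(2)$ and
$\kappa=(2,1)$, which falls under (iii). If $r=1$, then \eqref{eq:main} leaves
$\ell=2$ with $\ell(\nu)\le3$, and $\ell=3$ with $\kappa=(2,1)$. In two variables
we have
\begin{equation}\label{eq:two}
S_\kappa[P_{(s,1)}]=(x_1x_2)^b\,S_\kappa[P_{s-1}].
\end{equation}
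So each coefficient of $S_\kappa[P_{s-1}]$ at a partition with two parts is also a
coefficient of $S_\kappa[P_{(s,1)}]$. For $s\ge3$ and $\ell(\nu)\le3$,
Lemma~\ref{la:onerow} provides one which is at least $2\sqrt2$. This excludes
$\ell=2$. As $S_{(2,1)}=\sqrt2E_3+2E_{(2,1)}$, it also gives
$\|S_{(2,1)}[P_{(s,1)}]\|\ge2$ for all $s\ge2$. Since
$E_{(2,1)}[2Y]=2S_{(2,1)}[Y]$, one application of \eqref{eq:row} now gives
$\|g\|\ge2\sqrt2$ for $\ell=3$.

\emph{Case $b\ge3$ and $\mu=(2,1)$.} If $b\le4$, then $S_\kappa$ contains $Q_b$ or
some $Q_\nu$ with two parts, and \eqref{eq:two} gives (iv) or (iii). For $b\ge5$
we use Lemma~\ref{la:degree}, which reads
\[
\chi^\kappa(1)^2\,t_b\le\sum e_\lambda^2,\qquad t_b=\frac{2^b(3b)!}{(6^b\,b!)^2}.
\]
We have $t_6>363>4|\Dcal_{18}|$, and $t_{b+1}/t_b=(3b+1)(3b+2)/(6b+6)>8$ for
$b\ge6$. So $b=5$. As $t_5>48$, the character $\chi^\kappa$ is linear, and
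$F=Q_5$. By \eqref{eq:two}, the only term of $g$ with at most two parts is
$E_{(10,5)}$, with coefficient one. By \eqref{eq:c}, the coefficients at
partitions of odd length are therefore at most $\sqrt2$. The strict partitions of
$15$ with first part at most $10$ include $10$, $6$ and $1$ of length $3$, $4$ and
$5$. Thus $\sum e_\lambda^2\le1+20+24+2=47$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:times}
Let $\psi$ be an irreducible spin character of the preimage of
$\Scal_a\wr\Scal_b$, where $a,b\ge2$, and let $\nu$ be non-empty with
$ab+|\nu|\ge13$. Then $E(\psi)E_\nu$ is not small.
\end{corollary}
\begin{proof}
Assume the contrary. By Lemma~\ref{la:sergeev}(c) and Corollary~\ref{cor:triple},
$\psi$ is pure. We have $\|E(\psi)\|\le\sqrt2$, so Case (i) or (iv) of
Lemma~\ref{la:plethysm} holds. In Case (i) the pair $((2a-1,1),\nu)$ must be of
type~I. Then $\nu=(1)$, and $E_{(2a,1)}$ has the coefficient $3$ in the product.
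In Case (iv) the partition $b\mu$ is not a hook staircase, so again $\nu=(1)$.
This forces $\mu=(2,1)$ and $b=4$. But then $d(\psi)\ge4$, and
Lemma~\ref{la:degree} for $\Scal_3\wr\Scal_4\le\Scal_{13}$ gives
$102<16\cdot13!/31104^2\le72$.
\end{proof}

\section{The Symmetric Groups}\label{sec:symm}

Throughout this section let $n\ge13$. We first find the subgroups which can have a
small character, since this serves for $\tA_n$ as well.

\subsection{Characters Induced from Transitive Subgroups}

\begin{lemma}\label{la:blocks}
If $H\le\tS_n$ has a small character, then $\theta(H)$ lies in no subgroup
$\Scal_a\wr\Scal_b$ with $n=ab$, $a\ge2$ and $b\ge3$.
\end{lemma}
\begin{proof}
Otherwise the preimage of $\Scal_a\wr\Scal_b$ has a small character $\psi$. By
Lemma~\ref{la:plethysm} it is not pure. By Corollary~\ref{cor:triple}, the product
in Lemma~\ref{la:sergeev}(c) has exactly two factors. One of them belongs to a pure
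character, contrary to Corollary~\ref{cor:times}.
\end{proof}

\begin{lemma}\label{la:transitive}
Suppose that $H$ has a small character, and that $\theta(H)$ is transitive and does
not contain $\Acal_n$. Then $n=2m$ and, up to conjugacy,
$\Acal_m\times\Acal_m\le\theta(H)\le\Scal_m\wr\Scal_2$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{la:prim} and \ref{la:blocks} we may assume that
$\theta(H)\le K\wr\Scal_2$, where $m\ge7$ and the group $K\le\Scal_m$ induced on a
block is primitive. Suppose that $\Acal_m\not\le K$, and enlarge $K$ to be maximal
with this property. A small character $\psi$ of the preimage of $K\wr\Scal_2$
satisfies
\[
d(\psi)^2(2m)!\le16\,|\Dcal_{2m}|\,|K|^4 .
\]
For $m\ge13$ this is false, because $4|K|^2<m!$ by Lemma~\ref{la:prim}, and
$|\Dcal_{2m}|\le2^{m-1}\le\binom{2m}m$. For the groups in \eqref{eq:primlist} with
$m\ge7$ it is false even for $d(\psi)=1$, unless $K$ is $\mathrm L_3(2)$ or
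$\AGL_3(2)$. In these two cases $d(\psi)\ge16$ by \eqref{eq:trans} and
Lemma~\ref{la:sergeev}(a), and it is false again.

So $\Acal_m\le K$, and $\theta(H)\cap(\Acal_m\times\Acal_m)$ is the whole product or
a diagonal subgroup. As $m\ge7$, a diagonal subgroup determines a bijection between
the two blocks. Its normalizer then lies in $\Scal_2\wr\Scal_m$, which
Lemma~\ref{la:blocks} forbids.
\end{proof}

\subsection{Characters Induced from Intransitive Subgroups}
The next lemma controls the action on a single orbit.

\begin{lemma}\label{la:orbit}
Let $K\le\Scal_l$ be transitive with $\Acal_l\not\le K$, where $l<n$. Let
$\psi\in\Irr_-(\tilde K)$ and $\nu\in\Dcal_{n-l}$. Then $E(\psi)E_\nu$ is small if
and only if $K=\AGL_1(5)$, $\psi$ is linear and $\nu$ is a staircase. In this case
$E(\psi)=E_{(4,1)}$.
\end{lemma}
\begin{proof}
Let $E(\psi)E_\nu$ be small, so that $\psi$ is small. Assume first that $K$ is
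maximal among the subgroups not containing $\Acal_l$. By Corollary~\ref{cor:times}
and Lemma~\ref{la:prim}, it is one of the groups in \eqref{eq:primlist}.

If $\nu=(1)$, then $l=12$. There are nine strict partitions of $13$ of each parity,
so Lemma~\ref{la:degree} and \eqref{eq:c} give
$d(\psi)^2\,13!/|K|^2\le9\cdot4+9\cdot2$. But the left side exceeds $68$ for both
groups $K$.

Thus $|\nu|\ge2$. By Lemma~\ref{la:products}, every $\mu$ occurring in
$E(\psi)=\sum e_\mu E_\mu$ is a hook staircase with $e_\mu\le\sqrt2$, and $e_\mu=1$
unless $\mu$ is a row or a staircase. We claim that
$D=d(\psi)|\Scal_l:K|=\sum e_\mu d_\mu$ is bounded as follows.
\[
\begin{array}{c|cccccccc}
l&5&6&7&8&9&10&11&12\\\hline
D\ge&6&24&120&120&240&2520&5040&50400\\
D\le&15&16&57&48&238&2045&4476&24262
\end{array}
\]
The lower bounds come from \eqref{eq:primlist} and the spin degrees noted after it.
For $l\ge10$ the upper bound is $\sqrt2\sum d_\mu$, rounded up, where the sum runs
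over the hook staircases
\begin{align*}
&(10),\ (9,1),\ (7,2,1),\ (5,4,1),\ (4,3,2,1);\\
&(11),\ (10,1),\ (6,5),\ (8,2,1),\ (5,3,2,1);\\
&(12),\ (11,1),\ (9,2,1),\ (6,5,1),\ (5,4,3),\ (6,3,2,1),\ (5,4,2,1).
\end{align*}

For $l\le9$ we have $|\nu|\ge4$, so each $\mu$ is a fat staircase or $(l-1,1)$.
Suppose that $(l-1,1)$ occurs. Then $\nu$ is a staircase. The row $(l)$ does not
occur, because $E_lE_\nu$ contains $E_{\nu+(l-1,1)}$, whose coefficient in
$E_{(l-1,1)}E_\nu$ is already $2$. The only other possible $\mu$ has the form
$(r+1,r)$. So for $l=5,\dots,9$ the number $D$ is at most $10\sqrt2$, $16$,
$40\sqrt2$, $48$, $168\sqrt2$. If only fat staircases occur, it is at most
$8\sqrt2$, $16$, $28\sqrt2$, $16$, $128\sqrt2$. Here we have used that $(5,4)$ and
$(4,3,2)$ cannot both have the coefficient $1$, as their parities differ. This
proves the claim, and hence $l=5$.

The preimage of $\AGL_1(5)$ has four linear spin characters and one of degree four.
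As $D\le15$, the character $\psi$ is linear. The irreducible spin characters of
$\tS_5$ have degree four, except for $\spin{4,1}$ and its associate, which have
degree six. So $\psi$ induces irreducibly, and $E(\psi)=E_{(4,1)}$. By
Lemma~\ref{la:products}, $E_{(4,1)}E_\nu$ is small exactly if $\nu$ is a staircase.

Finally, if $K$ is not maximal, then by the above $K<\AGL_1(5)$, and $E(\psi)$ is a
multiple of $E_{(4,1)}$. The factor must be one, so $D=6\sqrt2$. This contradicts
$|\Scal_5:K|\ge12$.
\end{proof}

The imprimitive character $\spin{4,1}$ is absent from the lists in the preprint
version of \cite{NN}. We make no use of those lists.

\begin{lemma}\label{la:intransitive}
Let $\varphi\in\Irr_-(H)$ be small and $\theta(H)$ intransitive. Then, up to
conjugacy, one of the following holds:
\begin{itemize}
\item[(a)] $\Acal_l\times\Acal_{n-l}\le\theta(H)\le\Scal_l\times\Scal_{n-l}$ for
some $0<l<n$.
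\item[(b)] $\Acal_l\le\theta(H)\le\Scal_l\times\AGL_1(5)$ for $l=n-5$, and
$\theta(H)$ projects onto $\AGL_1(5)$.
\end{itemize}
In both cases all constituents of $\varphi\up{\tS_{l,n-l}}$ have the same label. In
Case (b) it has the form $(\delta_k,(4,1))$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:triple}, $\theta(H)$ has two orbits, or three orbits of
lengths $n-2$, $1$, $1$. Let $l\ge7$ be the largest orbit length. By
Lemmas~\ref{la:sergeev}(a) and \ref{la:orbit}, the group induced on any orbit
contains the alternating group or is $\AGL_1(5)$. In the latter case the label is
as stated.

If $l=n/2$, a diagonal subgroup is excluded as in Lemma~\ref{la:transitive}. If
$l>n/2$, then $\Acal_l$ is not a section of $\Scal_{n-l}$. So
$\Acal_l\le\theta(H)$ in either case. Alternating groups are generated by their
elements of odd order, and (a) or (b) follows. In Case (a) the label is determined
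by the restriction of $\varphi$ to the preimage of $\Acal_l\times\Acal_{n-l}$.
\end{proof}

We collect what has been proved.

\begin{corollary}\label{cor:main}
Let $\varphi\in\Irr_-(H)$ be small, where $\tA_n\not\le H$. Then, up to conjugacy,
$H$ lies in a subgroup $M=\tS_{l,n-l}$ or $M=\tS_{n:2}$ for which one of the
following holds:
\begin{itemize}
\item[(a)] There is $\psi\in\Irr_-(M)$ such that every constituent of
$\varphi\up M$ is $\psi$ or $\psi\as$. If $M=\tS_{n:2}$, then $\psi$ is basic, or is
induced from a character of the same parity with a label $(\mu,\nu)$, $\mu\neq\nu$.
In all cases $\|E(\psi)\|\ge\sqrt2$.
\item[(b)] $n=20$, $M=\tS_{20:2}$, and every constituent $\psi$ of $\varphi\up M$ is
even and pure of type $\delta_4$, with $c(\psi,\spin{8,6,4,2})=2$.
\end{itemize}
The basic characters $\psi$ are odd and satisfy $\|E(\psi)\|=\sqrt2$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{la:transitive} and \ref{la:intransitive}, we may assume that
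$\Acal_m\times\Acal_m\le\theta(H)\le\Scal_m\wr\Scal_2$. The restriction of $\varphi$
to the preimage of $\Acal_m\times\Acal_m$ determines $(\mu,\nu)$ up to order. If
$\mu\ne\nu$, then Clifford theory gives (a). If $\mu=\nu$, then Case (i) or (ii) of
Lemma~\ref{la:plethysm} holds. The parities follow from \eqref{eq:c}, since $(2m)$
is odd and $(8,6,4,2)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sn}]
Let $\varphi\up{\tS_n}$ be multiplicity-free and $H\ne\tA_n$. Then $\varphi$ is
small. Case (b) of Corollary~\ref{cor:main} would give a multiplicity two, so Case
(a) holds, and $\varphi\up M$ is irreducible or equals $\psi+\psi\as$ with $\psi$
odd. In the latter case $E(\varphi)=\sqrt2E(\psi)$ if $\varphi$ is even, and
$E(\varphi)=2E(\psi)$ if $\varphi$ is odd. Both contradict Lemma~\ref{la:small}(a).
Thus $\varphi\up M$ is irreducible, and by Lemmas~\ref{la:small}(a) and
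\ref{la:products} it appears in the theorem.

Conversely, (i) is clear by Clifford theory. Basic characters and labels of type~I
are covered by Lemma~\ref{la:small}(a). If $\psi$ is odd with a label of type~II,
then a coefficient $2$ in $E(\psi)$ belongs to an odd $\lambda\neq\mu\cup\nu$. By
Lemma~\ref{la:balanced}, $\spin\lambda$ and $\spin\lambda\as$ then occur once each.
\end{proof}

It is now easy to name all the subgroups. In each case below, $\varphi$ is any
constituent of $\psi\down H$.

\begin{corollary}\label{cor:listSn}
In Theorem~\ref{thm:Sn} one can choose $M$ such that $H=M$ or one of the following
holds, and all these cases occur.
\begin{itemize}
\item[(i)] $M=\tS_{l,n-l}$, and $\theta(H)$ is one of
\[
\begin{array}{l@{\qquad}l}
\Acal_l\times\Scal_{n-l},&\text{if $\mu$ is even or $\nu$ is odd},\\
\Scal_l\times\Acal_{n-l},&\text{if $\nu$ is even or $\mu$ is odd},\\
(\Scal_l\times\Scal_{n-l})\cap\Acal_n,&\text{if $\mu\cup\nu$ is even},\\
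\Acal_l\times\Acal_{n-l},&\text{if $\mu$ and $\nu$ are even},\\
\Scal_l\times\AGL_1(5),\ \Acal_l\times\AGL_1(5),&
\text{if $\mu$ is an even staircase and $\nu=(4,1)$}.
\end{array}
\]
\item[(ii)] $n=2m$, $\psi$ is basic, and $\theta(H)$ is the transitive subgroup of
index two in $\Scal_m\wr\Scal_2$ which is not contained in $\Acal_n$, or $m$ is odd
and $\theta(H)=\Acal_m\wr\Scal_2$.
\item[(iii)] $n=2m$, $\theta(H)$ is transitive, and $\varphi$ is induced from
$H\cap\tS_{m,m}$, which equals $\tS_{m,m}$ or is as in (i), with $\mu\ne\nu$.
\end{itemize}
\end{corollary}
\begin{proof}
Choose $M$ as in Corollary~\ref{cor:main}, and let $N$ be the preimage of
$\Acal_l\times\Acal_{n-l}$. An irreducible character is induced from the kernel of a
linear character of order two exactly if it is fixed under tensoring with that
character. For $2\le l\le n-2$, the restriction of $\spin\mu\otimes_z\spin\nu$ to
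$N$ has length four if $\mu$ and $\nu$ are even, and length two otherwise. Together
with Lemmas~\ref{la:orbit} and \ref{la:intransitive} this gives (i).

In (ii) the quotient $M/N$ is dihedral of order eight. The two basic characters are
interchanged by the linear characters with kernels $\tS_{m,m}$ and $\tA_{n:2}$, so
they are fixed by their product. They are induced from a subgroup of index four
exactly if their restriction to $N$ has four distinct constituents. This happens
for odd $m$, and the inertia groups are then the conjugates of the preimage of
$\Acal_m\wr\Scal_2$. Finally, (iii) holds because the elements of $H$ outside
$\tS_{m,m}$ interchange $\mu$ and $\nu$.
\end{proof}

\section{The Alternating Groups}\label{sec:alt}

For $\tA_n$ a coefficient $2$ at an even partition may split into $1+1$. So Case (b)
of Corollary~\ref{cor:main} needs a separate argument.

\begin{lemma}\label{la:twenty}
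Let $\psi\in\Irr_-(\tS_{20:2})$ be as in Corollary~\ref{cor:main}(b), and let
$\alpha$ be a constituent of $\psi\down{\tA_{20:2}}$. Then $\alpha\up{\tA_{20}}$ is
not multiplicity-free.
\end{lemma}
\begin{proof}
Put $\lambda=(8,6,4,2)$. The multiplicities of the two constituents of
$\spin\lambda\down{\tA_{20}}$ in $\alpha\up{\tA_{20}}$ add up to two. As in
Lemma~\ref{la:balanced}, it suffices to show that $\Delta_\psi$ is not orthogonal to
the restriction of $\Delta_{\spin\lambda}$.

The product $\Delta_\psi\overline{\Delta_{\spin\lambda}}$ is invariant under
multiplication by $z$ and under conjugation by $\tS_{20:2}$. It vanishes on
$\tA_{10,10}$, where $\Delta_\psi$ is supported on the cycle type
$(\delta_4,\delta_4)$. The elements of cycle type $\lambda$ which interchange the
blocks form a single class of $\Scal_{10}\wr\Scal_2$. So we need only show that
$\Delta_\psi$ is non-zero on a lift of one of them.

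Let $U=U_0\oplus U_1$ be a graded module affording the even character
$\spin{\delta_4}$. Then $\psi$ is afforded by an extension of the graded tensor
product $U\otimes U$, and $\pm\Delta_\psi$ is the supertrace. Let $\tau$ be a lift
of $(1,11)\cdots(10,20)$. As the block size is even, conjugation by $\tau$
interchanges corresponding standard generators of the two subgroups $\tS_{10}$
without a sign \cite[Section~4.2]{NN}. By Schur's lemma, $\tau$ acts as a non-zero
multiple of the map $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$. For $g$ in the first
subgroup $\tA_{10}$, the supertrace of $g\tau$ on $U\otimes U$ is therefore a fixed
non-zero multiple of the supertrace $\pm\Delta_{\spin{\delta_4}}(g)$ of $g$ on $U$.
This is non-zero if $g$ has cycle type $\delta_4$, and then $g\tau$ has cycle type
$\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:An}]
Let $\varphi\up{\tA_n}$ be multiplicity-free. Then $\varphi$ is even and small. By
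Lemma~\ref{la:twenty}, Case (a) of Corollary~\ref{cor:main} holds for some pair,
which we now call $(M_1,\psi_1)$. Put $M=M_1\cap\tA_n$. We have
$E(\varphi)=cE(\psi_1)$ with $c=c(\varphi,\psi_1)\le\sqrt2$. If $c=1$, then $\psi_1$
is even and $\varphi\up{M_1}=\psi_1$. If $c=\sqrt2$, then $\psi_1$ is odd,
$\varphi\up{M_1}=\psi_1+\psi_1\as$ and $\|E(\psi_1)\|=\sqrt2$. In both cases
$\varphi\up M$ is an irreducible constituent of $\psi_1\down M$. By
Lemma~\ref{la:products} it appears in the theorem.

For the converse it suffices to consider (i) and the basic characters. Let $\psi$ be
a constituent of $\psi_1\down M$. If $\psi_1$ is odd, then $\|E(\psi_1)\|=\sqrt2$.
So $\psi_1\up{\tS_n}$ is multiplicity-free and has no two distinct constituents
which are associate. Its restriction $\psi\up{\tA_n}$ is therefore
multiplicity-free. If $\psi_1$ is even, then $E(\psi)=E_\mu E_\nu$ is small. A
multiplicity could only come from a coefficient $2$. This belongs to an even
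$\lambda\neq\mu\cup\nu$, and by Lemma~\ref{la:balanced} it splits into $1+1$.
\end{proof}

\begin{corollary}\label{cor:listAn}
In Theorem~\ref{thm:An} one can choose $M$ such that $H=M$ or one of the following
holds, and all these cases occur.
\begin{itemize}
\item[(i)] $M=\tA_{l,n-l}$. Either $\theta(H)=\Acal_l\times\Acal_{n-l}$, where $\mu$
and $\nu$ are not both odd, or $\theta(H)=(\Scal_l\times\AGL_1(5))\cap\Acal_n$,
where $\mu$ is an odd staircase and $\nu=(4,1)$.
\item[(ii)] $n=2m$ with $m$ even, $\psi$ is the restriction of a basic character,
and $\theta(H)$ is $\Scal_n$-conjugate to $\Acal_m\wr\Scal_2$.
\item[(iii)] $n=2m$, $\theta(H)$ is transitive, and $\varphi$ is induced from the
preimage of $\Acal_m\times\Acal_m$, as in (i) with $\mu\ne\nu$.
\end{itemize}
\end{corollary}
\begin{proof}
Parts (i) and (iii) follow as in Corollary~\ref{cor:listSn}. With $N$ as there,
$\tA_{n:2}/N$ is cyclic of order four for odd $m$, and then no proper subgroup
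containing $N$ is transitive. For even $m$ it is a four-group, and in (ii) the
restriction of $\psi$ to $N$ is twice an irreducible character. So $\psi$ is induced
from all three intermediate subgroups.
\end{proof}

The final corollary includes the subgroups which do not contain $z$.

\begin{corollary}\label{cor:monomial}
Let $n\ge13$ and $G\in\{\tS_n,\tA_n\}$. Let $L$ be any subgroup of $G$ and
$\varphi\in\Irr(L)$. If $\varphi\up G$ is faithful and multiplicity-free, then
$z\in L$ and $\varphi(1)>1$. In particular, $G$ has no faithful multiplicity-free
permutation character.
\end{corollary}
\begin{proof}
The spin part of $\varphi\up G$ is induced from an irreducible spin character of
$H=L\langle z\rangle$. By Lemmas~\ref{la:transitive} and \ref{la:intransitive}, $H$
contains a copy of the perfect group $\tA_7$. Hence $z\in H'=L'$. As $z$ is not in
the kernel of $\varphi$, this character is not linear.
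\end{proof}

To see that the bound $n\ge13$ is sharp, take the pure character $\psi$ for
$\Scal_3\wr\Scal_4$ with $\mu=(2,1)$ and $\kappa=(4)$. Then
\begin{align*}
E(\psi)=Q_4[P_{(2,1)}]={}&E_{(8,4)}+E_{(6,3,2,1)}\\
&+\sqrt2\bigl(E_{(7,4,1)}+E_{(7,3,2)}+E_{(6,5,1)}+E_{(6,4,2)}+E_{(5,4,3)}\bigr).
\end{align*}
Indeed, the terms with at most three parts are obtained from
$Q_4=(2p_1^4+4p_1p_3)/3$ and \eqref{eq:factor} in three variables. They account for
$58080$ of the degree $61600$. The remaining term is then forced, as
$d_{(6,3,2,1)}=3520$ and $d_{(5,4,2,1)}=2816$. So $\psi$ is even, and by
Lemma~\ref{la:small}(a) it induces a multiplicity-free character of $\tS_{12}$. Its
constituents on the intersection with $\tA_{12}$ then induce multiplicity-free
characters of $\tA_{12}$. These examples are not of the forms described in
Theorems~\ref{thm:Sn} and \ref{thm:An}.

\end{document}
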